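\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}

\title{On the Multiplicity of the Eigenvalue Zero in Finite Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $a,b$ be the standard generators of the Heisenberg group and let $p$ be
an odd prime. Boschheidgen proved that the proportion of zeros among the
eigenvalues of $a-b$ on $\C[H_3(\Z/p^i\Z)]$ tends to $p/(p+1)$. We give a
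short proof, which consists of one change of basis and one determinant with
two terms. It uses no irreducible representations of the Heisenberg group
and no powers of $a-b$.
\end{abstract}

\section{Introduction}

Let $G$ be a group with a residual chain $(N_i)$, that is, a descending
sequence of normal subgroups of finite index whose intersection is trivial.
Multiplication from the right by an element $A\in\C[G]$ defines an
endomorphism $A_i$ of $\C[G_i]$, where $G_i=G/N_i$. Its regularized
eigenvalue measure is
\[
  \mu_{A_i}=\frac{1}{|G_i|}\sum_{\lambda}\delta_\lambda ,
\]
where each eigenvalue $\lambda$ is repeated according to its algebraic
multiplicity. Boschheidgen \cite{Bos} raised three questions about these
measures, more generally for matrices over $\C[G]$.
\begin{itemize}
  \item[(1)] Is the sequence $\mu_{A_i}(\{0\})$ convergent?
  \item[(2)] If so, do all residual chains give the same limit?
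  \item[(3)] Is the Brown measure of $A$ the weak limit of the $\mu_{A_i}$?
\end{itemize}

For normal $A$ the algebraic multiplicity of $0$ equals the dimension of the
kernel, and the first two questions are settled by the approximation theorems
of L\"uck \cite{Luc} and Jaikin-Zapirain \cite{Jai}. Without normality,
Boschheidgen answered all three affirmatively for finitely generated abelian
groups, and he refuted (2) and (3) by an example in the Heisenberg group.
Here $H_3(R)$ denotes the group of upper unitriangular $3\times3$ matrices
over a ring $R$. The group $H_3(\Z)$ is generated by
\[
  a=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix}
  \quad\text{and}\quad
  b=\begin{pmatrix}1&0&0\\0&1&1\\0&0&1\end{pmatrix}.
\]
The purpose of this note is to give a simpler proof of his main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Bos}}]\label{main}
Let $p$ be an odd prime, $G=H_3(\Z)$ and $A=a-b$. Let $N_i$ be the kernel of
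reduction modulo $p^i$, so that $G_i=H_3(\Z/p^i\Z)$. Then
\[
  \mu_{A_i}(\{0\})=\frac{p+p^{-2i}}{p+1}
  \quad\text{for all } i\ge1,
  \quad\text{and hence}\quad
  \lim_{i\to\infty}\mu_{A_i}(\{0\})=\frac{p}{p+1}.
\]
\end{theorem}

Let us compare the proofs. Put $n=p^i$. The original argument starts from the
classification of the irreducible representations of $H_3(\Z/n\Z)$ in
\cite{GH}. It expands $(a-b)^n$ by means of the commutator relation,
evaluates the result in every irreducible representation, and counts, with
dimensions and multiplicities, those in which $a-b$ is nilpotent. Kammeyer
\cite[Section 2]{Kam} recently used this example to disprove the determinant
approximation conjecture. He avoids the classification but keeps the
expansion of $(a-b)^n$. He treats only the subspaces on which the centre acts
faithfully, which suffices for his purpose and gives the lower bound $1-1/p$
(he takes $p=3$).

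We need neither the classification nor the expansion. The point is to stop
decomposing $\C[G_i]$ before the pieces become irreducible. Diagonalizing $b$
and the centre cuts $A_i$ into $n^2$ blocks of the same size and shape,
indexed by pairs $(\eta,\zeta)$ of $n$-th roots of unity. In every block the
multiplicity of $0$ is simply the order of $\zeta$, so there are no cases to
distinguish.

The tools are not new. Fourier decomposition followed by determinants of
cyclic matrices is used to count periodic points of algebraic actions of the
Heisenberg group; see Lind and Schmidt \cite[Section 8]{LS} and Schmidt and
Strasser \cite{SS}. Characteristic polynomials in finite-dimensional
representations also appear in the report \cite[Appendix J.5]{GMLD} on the
determinants of $1-ma+mb$. Our contribution is the observation that
Theorem~\ref{main} can be read off from the lowest term of one such
determinant.

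The proof is complete at the end of Section~\ref{proof}. In
Section~\ref{further} we note that the same determinant gives the weak limit
of the $\mu_{A_i}$ and a negative answer to question (1).

\section{Preliminaries}

We write $\ord(\zeta)$ for the order of a root of unity $\zeta$, and we use
the coordinates
\[
  [x,y,z]=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix}.
\]
Multiplying matrices gives
\begin{equation}\label{action}
  [x,y,z]\,a=[x+1,y,z],\qquad [x,y,z]\,b=[x,y+1,z+x].
\end{equation}
This is all we need to know about the group.

\section{The eigenvalue zero in the Heisenberg group}\label{proof}

\subsection{The multiplicity for odd \texorpdfstring{$n$}{n}}

\begin{proposition}\label{mult}
Let $n\ge3$ be odd. For right multiplication by $a-b$ on $\C[H_3(\Z/n\Z)]$,
the eigenvalue $0$ has algebraic multiplicity
$n\sum_{\zeta^n=1}\ord(\zeta)$.
\end{proposition}

\begin{proof}
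For $n$-th roots of unity $\eta,\zeta$ and $x\in\Z/n\Z$ put
\[
  v_x=v_x^{\eta,\zeta}=\sum_{y,z\in\Z/n\Z}\eta^{-y}\zeta^{-z}\,[x,y,z].
\]
These $n^3$ vectors form a basis of the group algebra, because the characters
of $(\Z/n\Z)^2$ are linearly independent. By \eqref{action},
\[
  v_x\,a=v_{x+1},\qquad v_x\,b=\eta\zeta^x\,v_x .
\]
So for fixed $(\eta,\zeta)$ the $v_x$ span an invariant subspace, and on it
$a-b$ has the characteristic polynomial
\begin{equation}\label{det}
  \chi_{\eta,\zeta}(t)=
  \det\begin{pmatrix}
    t+\eta & -1 & & \\
     & t+\eta\zeta & \ddots & \\
     & & \ddots & -1\\
    -1 & & & t+\eta\zeta^{n-1}
  \end{pmatrix}
  =\prod_{x=0}^{n-1}(t+\eta\zeta^x)-1,
\end{equation}
as expansion along the first column shows.

Let $d=\ord(\zeta)$. The numbers $\eta\zeta^x$ run $n/d$ times through the
$d$-th roots of $\eta^d$. Since $d$ is odd and $\eta^n=1$, we get
\begin{equation}\label{lowest}
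  \chi_{\eta,\zeta}(t)=(t^d+\eta^d)^{n/d}-1
  =\frac nd\,\eta^{n-d}\,t^d+\text{terms of higher degree}.
\end{equation}
Thus $0$ is a root of $\chi_{\eta,\zeta}$ of multiplicity exactly
$\ord(\zeta)$. Now sum over $\zeta$ and over the $n$ values of $\eta$.
\end{proof}

\subsection{Powers of an odd prime}

\begin{maintheorem}
For an odd prime $p$, $G_i=H_3(\Z/p^i\Z)$ and $A=a-b$ we have
$\mu_{A_i}(\{0\})=(p+p^{-2i})/(p+1)$, which tends to $p/(p+1)$.
\end{maintheorem}

\begin{proof}
Let $n=p^i$. For $j\ge1$ there are $p^j-p^{j-1}$ roots of unity of order
$p^j$, so
\begin{equation}\label{sum}
  \sum_{\zeta^n=1}\ord(\zeta)=1+\sum_{j=1}^i\bigl(p^{2j}-p^{2j-1}\bigr)
  =\sum_{k=0}^{2i}(-p)^k=\frac{p^{2i+1}+1}{p+1}.
\end{equation}
As $|G_i|=n^3$, Proposition~\ref{mult} says that $\mu_{A_i}(\{0\})$ is this
number divided by $n^2=p^{2i}$.
\end{proof}

\section{Two further consequences}\label{further}

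We keep the notation of Theorem~\ref{main} and put $n=p^i$. Let $\sigma$ be
the uniform probability measure on the unit circle.

\begin{corollary}
The measures $\mu_{A_i}$ converge weakly to
$\frac{p}{p+1}\,\delta_0+\frac{1}{p+1}\,\sigma$.
\end{corollary}

\begin{proof}
For $w\ne0$ let $\sigma_{d,w}$ be the uniform probability measure on the
$d$-th roots of $w$. For fixed $w$ it tends weakly to $\sigma$ as
$d\to\infty$. By \eqref{lowest}, $\chi_{\eta,\zeta}$ is the product of the
polynomials $t^d-(\omega-\eta^d)$ over all $\omega$ with $\omega^{n/d}=1$.
Hence the restriction of $\mu_{A_i}$ to $\C\setminus\{0\}$ is a positive
combination of measures $\sigma_{d,w}$, where $w$ is a nonzero difference of
two $(n/d)$-th roots of unity. Its total weight tends to $1/(p+1)$ by
Theorem~\ref{main}.

Fix $k$. In the terms with $n/d<p^k$, the number $w$ lies in a finite set
independent of $i$ and we have $d>p^{i-k}$. So these $\sigma_{d,w}$ tend to
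$\sigma$, uniformly on each bounded continuous test function, as
$i\to\infty$. For $i\ge k$ the other terms come from the $n/p^k$ roots
$\zeta$ of order at most $n/p^k$, and therefore have total weight at most
$p^{-k}$. Since $k$ is arbitrary, the claim follows.
\end{proof}

The limit depends on $p$, whereas the Brown measure does not. This recovers
the negative answer to question (3) without any computation of Brown
measures.

\begin{corollary}
There is a residual chain in $H_3(\Z)$ for which the mass at $0$ of the
regularized eigenvalue measures of $a-b$ does not converge.
\end{corollary}

\begin{proof}
The product $[x,y,z][x',y',z']=[x+x',y+y',z+z'+xy']$ is well defined if the
first coordinate is taken modulo $pn$ and the other two modulo $n$. This
gives a quotient $G/N_i'$ of order $pn^3$ with $N_i\ge N_i'\ge N_{i+1}$. The
proof of Proposition~\ref{mult} applies to it, with $x$ running through
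$\Z/pn\Z$. There are again $n^2$ blocks, now with characteristic polynomials
$(t^d+\eta^d)^{pn/d}-1$, and these still vanish at $0$ to order exactly $d$.
So the multiplicity of $0$ is unchanged while the group is $p$ times larger.
Along $N_1\ge N_1'\ge N_2\ge N_2'\ge\cdots$ the mass at $0$ therefore has the
two accumulation points $p/(p+1)$ and $1/(p+1)$.
\end{proof}

\begin{remark}
Equation \eqref{det} also holds for $n=2^i$, where it gives
$\chi_{\eta,\zeta}(t)=(t^d-(-\eta)^d)^{n/d}-1$. The constant term is
$(-1)^{n/d}-1$, so the blocks with $d=n$ contribute nothing and the others
contribute $d$ as before. By \eqref{sum} with $i-1$ in place of $i$, we get
$\mu_{A_i}(\{0\})=(2^{2i-1}+1)/(3\cdot 4^i)$. The limit for $p=2$ is thus
$1/6$.
\end{remark}

\end{document}
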